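# Customer–server population dynamics in heavy traffic without exponential assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar, Karmakar and Lipshutz found the heavy-traffic limits of a many-server queue whose idle servers take vacations. They assume exponential service times, exponential idle timers, and exponential or phase-type vacations. We remove these assumptions in all three of their regimes: Halfin–Whitt, near Halfin–Whitt, and nondegenerate slowdown. The service law needs only a finite variance, and only a finite mean in the Halfin–Whitt regime. The vacation law is arbitrary. As a special case we obtain the reflected Brownian limit of the ordinary G/GI/N queue in the last two regimes.

## 1. Known results and what is new

Consider a critically loaded queue with arrival rate of order $n$ and about $n^\alpha$ servers, in which idle servers may leave for vacations. Atar, Karmakar and Lipshutz [1] proved joint limit theorems for the number of customers and the number of absent servers in three regimes:

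- $\alpha=1$, the Halfin–Whitt (HW) regime of [6];
- $\frac12<\alpha<1$, the near-HW regime;
- $\alpha=\frac12$, the nondegenerate slowdown (NDS) regime of [2].

They also showed that vacations disappear in the limit when $\alpha<\frac12$. To my knowledge, theirs is the best result for this model. Other work treats exogenous interruptions [11, 12], or Markovian vacations triggered by service completions [5].

Without vacations, general service times are understood for a fixed number of servers [8] and in the HW regime (Reed [14]; see also [9, 13]). For $\frac12\le\alpha<1$, the process limits at critical load that I know of assume exponential service [1, 2]. He [7] allows general service under a related scaling, but in overload, where there is no boundary.

Theorem 1 extends the limit theorems of [1] as follows.

| | In [1] | Here |
|---|---|---|
| Service times | exponential | any law with finite variance (finite mean in HW) |
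| Vacation lengths | exponential or phase type | any law on $(0,\infty]$ |
| Idle timers | exponential | any bounded hazard rate continuous at $0$, with longest-idle routing |
| Arrivals | renewal | any process with a continuous diffusion-scale limit |
| Number of servers | $\lceil n^\alpha\rceil$ | $N=n$, any $\sqrt n\ll N\ll n$, or $N\sim\sqrt n$ |

Deterministic, lattice and singular service laws are all allowed. In the near-HW and NDS regimes the result appears to be new even without vacations. As I recall, the NDS case of that statement was conjectured in [3]. Like the theorems of [1], ours concerns processes on finite time intervals, not stationary laws.

**Method.** We start from Reed's infinite-server decomposition and its renewal-measure form [14]. When $N\ll n$, the time horizon contains unboundedly many service times, so the fixed-horizon Lipschitz estimate used in [14] no longer suffices. We write the dynamics as the Bellman equation of an optimal stopping problem for an auxiliary random walk. Its solution map is 1-Lipschitz on every horizon and converges to the Skorokhod map. It also evaluates the service noise only at times independent of the queue, which is why the service law needs no regularity.

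## 2. Model and main theorem

The $n$th system has $N=N^n$ servers and a first-come-first-served queue of length $Q^n$. There are $B^n$ busy, $I^n$ idle and $V^n$ vacationing servers, and $Q^nI^n=0$. The number of customers is $X^n=Q^n+B^n$. The total service capacity is $\mu^n$, with $\mu^n/n\to\mu\in(0,\infty)$. Put $r=N/\sqrt n$. The regimes are
$$\text{(i) } N=n;\qquad \text{(ii) } N/n\to0 \text{ and } r\to\infty;\qquad \text{(iii) } r\to1 .$$

Functions of time vanish on $(-\infty,0)$. For nondecreasing right-continuous $D$ write $D*f(t)=\int_{[0,t]}f(t-s)\,dD(s)$. For a distribution function $D$ write $\bar D=1-D$ on $[0,\infty)$.

**(A1) Services.** The $j$th service begun after time $0$ lasts $(N/\mu^n)S_j$. The $S_j$ are i.i.d. copies of $S>0$, with distribution function $G$ and mean $1$. In regimes (ii) and (iii), $c_S^2=\operatorname{Var}S<\infty$. As in [14], the $i$th initial service ends at time $(N/\mu^n)R_i$, where the $R_i$ are i.i.d. copies of $R$ with the equilibrium distribution $G_e(x)=E(S\wedge x)$.

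**(A2) Idle timers.** A server that has been idle for time $a$ leaves at rate $\beta^n(a)$, with ages counted from time $0$ at the earliest. The functions $\beta^n$ are measurable and uniformly bounded, and $\beta^n(a_n)\to\beta\ge0$ whenever $a_n\to0$.

Formally, vacation starts are counted by a unit Poisson process $\Pi$ evaluated at the integrated total rate, and the departing server is drawn in proportion to its rate. Customers go to the longest-idle server. If $\beta^n$ is constant, as in [1], the routing rule is irrelevant.

**(A3) Vacations.** The $k$th vacation begun after time $0$ lasts $\eta^n_k$. These lengths are i.i.d. with law $F^n$, and $F^n\Rightarrow F$ on $(0,\infty]$.

**(A4) Arrivals and initial state.** Let $A^n(t)$ count arrivals in $(0,t]$, and let $V_0^n(t)$ count the initial vacations still in progress at time $t$. Put
$$\hat X^n=\frac{X^n-N}{\sqrt n},\qquad \hat A^n(t)=\frac{A^n(t)-\mu^nt}{\sqrt n},\qquad \tilde V^n=\frac{V^n}{r},\qquad \tilde V_0^n=\frac{V_0^n}{r}.$$
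Then $(\hat X^n(0),\hat A^n,\tilde V^n_0)\Rightarrow(\mathsf X_0,\mathsf A,\mathsf V_0)$, with the $J_1$ topology on paths, and $\mathsf A$ is continuous. In (i) and (ii), $\mathsf V_0$ is continuous. In (ii) and (iii), $\mathsf X_0\ge0$.

The data in (A4), $(S_j)$, $(R_i)$, $\Pi$, $(\eta_k^n)$ and the draws in (A2) are mutually independent.

A *boundary term* for $\mathsf X\ge0$ is a continuous nondecreasing process $\mathsf L$ with $\mathsf L(0)=0$ and $\int\mathsf X\,d\mathsf L=0$.

**Theorem 1.** *Under (A1)–(A4), $(\hat X^n,\tilde V^n)\Rightarrow(\mathsf X,\mathsf V)$ in $D([0,\infty),\mathbb R^2)$. The limit is the pathwise unique solution of the following system.*

***(i) HW.*** *With $G_\mu(t)=G(\mu t)$ and $\mathsf Q_0=(\mathsf X_0+\mathsf V_0(0))^+$,*
$$\begin{aligned}\mathsf X(t)&=\mathsf Q_0\bar G(\mu t)-(\mathsf Q_0-\mathsf X_0)\bar G_e(\mu t)+(\mathsf A-G_\mu*\mathsf A)(t)-\Gamma(\mu t)+G_\mu*(\mathsf X+\mathsf V)^+(t),\\ \mathsf V(t)&=\mathsf V_0(t)+\beta\int_0^t\bar F(t-s)(\mathsf X(s)+\mathsf V(s))^-ds.\end{aligned}\tag{1}$$
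*Here $\Gamma$ is a continuous centered Gaussian process whose covariance for $s\le t$ is*
$$G_e(s)\bar G_e(t)+\int_0^sG(s-x)\bar G(t-x)\,dx.$$

***(ii) Near-HW.*** *With a standard Brownian motion $W$ and a boundary term $\mathsf L$ for $\mathsf X\ge0$,*
$$\mathsf X(t)=\mathsf X_0+\mathsf A(t)+\sqrt\mu\,c_SW(t)+\mu\int_0^t\mathsf V(s)\,ds+\mathsf L(t),\tag{2}$$
$$\mathsf V(t)=\mathsf V_0(t)+\frac\beta\mu\int_0^t\bar F(t-s)\,d\mathsf L(s).\tag{3}$$

***(iii) NDS.*** *Equation (2) holds, and*
$$\mathsf V(t)=\mathsf V_0(t)+\sum_{k\ge1}1\{\theta_k\le t<\theta_k+\eta_k\},\qquad\theta_k=\inf\{t:\beta\mathsf L(t)/\mu\ge e_k\}.\tag{4}$$
*Here the $e_k$ are the points of a unit Poisson process, and the $\eta_k$ are i.i.d. with law $F$.*

*The inputs $(\mathsf X_0,\mathsf A,\mathsf V_0)$, $\Gamma$, $W$, $(e_k)$ and $(\eta_k)$ are independent.*

The model of [1] satisfies (A1)–(A4) with $\mathsf A(t)=bt+\sqrt\mu\,c_AW'(t)$, where $W'$ is a Brownian motion and $c_A$ is the interarrival coefficient of variation. For example, exponential vacations of rate $\gamma$ turn (3) into their equation $d\mathsf V=-\gamma\mathsf V\,dt+\beta\mu^{-1}d\mathsf L$. In (ii) and (iii), the limit depends on the service law only through two moments, but on the entire vacation law.

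Taking $\beta^n=0$ and $V_0^n=0$ gives the following.

**Corollary 2.** *Consider the GI/GI/N queue in regime (ii) or (iii), under (A1) and (A4) with $\mathsf A$ as just displayed and $W'$ independent of $\mathsf X_0$. Then $\hat X^n$ converges to reflected Brownian motion with drift $b$ and variance parameter $\mu(c_A^2+c_S^2)$.*

## 3. Conventions and an exact identity

Multiplying time by $\mu^n/n$ preserves the assumptions and replaces $\beta$ by $\beta/\mu$. We may therefore assume $\mu^n=n$ and $\mu=1$. Put $m=n/N$. Then $mr=\sqrt n$, with $m=1$ in (i) and $m\to\infty$ in (ii) and (iii).

Fix $T>0$ and put $H=mT$. Constants $C$ may depend on $T$ but not on $n$, which is taken large. For processes, the norm $\|\cdot\|$ and the symbols $O_P$, $o_P$ are uniform over the time horizon. *C-tight* means tight with continuous limit points.

We drop the index $n$ and **run unscaled processes in units of the mean service time**, on $[0,H]$. We also recenter: $X=Q-I-V$ now denotes the number of customers minus $N$, and $A(t)$ denotes the number of arrivals minus $Nt$. Scaled processes live on $[0,T]$:
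$$\hat f(t)=\frac{f(mt)}{\sqrt n},\qquad\tilde V(t)=\frac{V(mt)}r,\qquad\ell(t)=\frac1{\sqrt n}\int_0^{mt}I(s)\,ds.$$
The number of vacations begun by scaled time $t$ is
$$V_B(t)=\Pi(r\kappa(t)),\qquad\kappa(t)=\int_0^t\bar\beta\,d\ell\le C\ell(t),\tag{5}$$
where $\bar\beta$ is the average rate of the currently idle servers.

Put $J_0=I(0)+V(0)$. Since $Q(0)-I(0)=X(0)+V(0)$ and $Q(0)I(0)=0$, both $Q(0)$ and $J_0$ are $O_P(\sqrt n)$.

**Renewal facts.** Let $\sigma_0=0,\sigma_1,\dots$ be a random walk with step law $G$, independent of the queue. Put
$$U(x)=\sum_{k\ge0}P(\sigma_k\le x),\qquad u(x)=U(x)-x^+,\qquad p(x)=\bar G_e(x)1\{x\ge0\}.$$
Convolution with $U$ inverts $f\mapsto f-G*f$, and $U*G_e(x)=x^+$. Hence $u=U*p$ and $u=p+G*u$.

By Wald's identity, $u(x)$ is the mean overshoot of the walk over $x\ge0$. Lorden's inequality [10] states that this is at most $ES^2$. In regime (i) the horizon $H$ is fixed. Thus, in all regimes,
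$$0\le u\le C\text{ on }[0,H],\qquad E(S\wedge H)^2+E(R\wedge H)\le C,\qquad U(H)\le Cm\le C\sqrt n.\tag{6}$$

**The noise.** Let $\tau_j$ be the start time of the $j$th service, and let $K(t)=\#\{j:\tau_j\le t\}$. Define
$$M(t)=\sum_{i\le B(0)}\big[1\{R_i\le t\}-G_e(t)\big]+\sum_j\big[1\{\tau_j+S_j\le t\}-G(t-\tau_j)\big].$$
With $f(x,s)=U(x-s)-EU(x-S)$, put
$$Z(t)=U*M(t)=\sum_{i\le B(0)}[U(t-R_i)-t]+\sum_jf(t-\tau_j,S_j).\tag{7}$$

Reveal first all primitives other than the $R_i$ and $S_j$, then $R_1,\dots,R_N$, and then $S_1,S_2,\dots$. The time $\tau_j$ is known before $S_j$ is revealed. So for each fixed $t$, the summands of $M(t)$ and $Z(t)$ are martingale differences.

**Lemma 3.** *Put $\Lambda=U*I$ and $\xi=Q(0)+A-J_0u-Z+U*V$. Then*
$$Q=\xi+\Lambda,\qquad\Lambda=\max(-\xi,\,G*\Lambda),\qquad X=\xi+G*\Lambda-V,\qquad\int_0^tI=G_e*\Lambda(t).$$

*Proof.* Counting busy servers gives
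$$N-I-V=(N-J_0)\bar G_e+K-G*K-M.$$
So $K-G*K=NG_e+J_0p+M-I-V$. Convolving with $U$ gives
$$K(t)=Nt+(J_0u+Z-\Lambda-U*V)(t).$$
Since $Q(t)=Q(0)+Nt+A(t)-K(t)$, the first identity follows. The quantities $Q=\Lambda+\xi$ and $I=\Lambda-G*\Lambda$ are nonnegative, and one of them vanishes. This gives the second identity. The third follows from $X=Q-I-V$, and the fourth from $U*G_e(x)=x^+$. ∎

**A grid.** Let $\mathcal G=\{iH/n:0\le i\le n\}$. For $Y=Q$ or $Y=X$, the process $Nt+A(t)-Y(t)$ is nondecreasing, since up to a constant it counts service starts or departures. Also $NH/n=T$. Hence, for $t$ between neighboring grid points $t_-<t_+$,
$$(Y-A)(t_+)-T\le(Y-A)(t)\le(Y-A)(t_-)+T.\tag{8}$$

**A maximal inequality.** Let $Y$ be a sum of martingale differences bounded by $c$, whose conditional variances sum to at most $v$. Freedman's inequality [4] states that $P(|Y|\ge y)\le2\exp(-y^2/(2v+2cy))$. For any $k$ such sums, a union bound and integration give
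$$E\max_{i\le k}|Y_i|\le C\big(\sqrt{v\log2k}+c\log2k\big).\tag{9}$$

## 4. The reflection map

For a bounded measurable function $\varepsilon$ on $[0,H]$, set
$$\varepsilon^\sharp(t)=E'\max_{k:\,\sigma_k\le t}|\varepsilon(t-\sigma_k)|,$$
where $E'$ averages over the auxiliary walk only. Then $|\varepsilon|\le\varepsilon^\sharp\le\|\varepsilon\|$. Let $\Psi\xi(t)=\sup_{s\le t}\xi(s)^-$ be the Skorokhod regulator, and let $w(\xi,a)$ denote the modulus of continuity on the time horizon.

**Lemma 4.** *For bounded measurable $\xi$ on $[0,H]$, the equation $\Lambda=\max(-\xi,G*\Lambda)$ has a unique bounded measurable solution $\Lambda=\Phi\xi$. The map $\Phi$ is nonnegative and order-reversing, and $\Phi0=0$. Moreover:*

*(a) $|\Phi\xi-\Phi\xi'|\le(\xi-\xi')^\sharp$.*

*(b) If $\xi(0)\ge0$ and $a>0$, then $\|\Phi\xi-\Psi\xi\|\le w(\xi,a)+C\|\xi\|/a$.*

*Proof.* The right side of the equation is a contraction in the norm $\sup_te^{-t}|\Lambda(t)|$, with constant $Ee^{-S}<1$. Iterating from $0$ proves the first assertions.

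(a) Put $\varepsilon=\xi-\xi'$ and $d=|\Phi\xi-\Phi\xi'|$. Then $d\le\max(|\varepsilon|,G*d)$. By induction,
$$d(t)\le E'\max\Big(\max_{i<k}|\varepsilon(t-\sigma_i)|,\ d(t-\sigma_k)\Big).$$
Let $k\to\infty$ and use bounded convergence.

(b) The function $\Psi\xi$ is nonnegative, nondecreasing and at least $-\xi$. All iterates from $0$ therefore stay below it, so $\Lambda=\Phi\xi\le\Psi\xi$.

Conversely, $\Lambda\ge\xi^-$, and $\Lambda(t-\sigma_k)$ is a bounded supermartingale in $k$. Given $s\le t$, stop it when $\sigma_k$ first exceeds $t-s$. The overshoot $O$ has mean $u(t-s)\le C$. On $\{O\le a\}$ we have $\xi^-(s-O)\ge\xi^-(s)-w(\xi,a)$. This holds also when $s-O<0$, because $\xi(0)\ge0$. Therefore
$$\Lambda(t)\ge E'\xi^-(s-O)\ge\xi^-(s)-w(\xi,a)-C\|\xi\|/a.\qquad∎$$

Part (a) lets us control the noise in a seminorm weaker than the expected supremum. For a process $\varepsilon$ on $[0,H]$, define
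$$\|\varepsilon\|_*=\sup\Big\{E\max_{t\in\mathcal T}|\varepsilon(t)|:\ \mathcal T\subset[0,H]\text{ deterministic},\ |\mathcal T|\le n^2\Big\}.$$

**Lemma 5.** *For every probability distribution $D$ on $[0,\infty)$, including the unit mass at $0$,*
$$E\max_{\mathcal G}D*\varepsilon^\sharp\le C\|\varepsilon\|_*.$$

*Proof.* Move the maximum inside the averages over $y\sim D$ and over the walk, and condition on both. The points $t-y-\sigma_k\ge0$ with $t\in\mathcal G$ are then deterministic. There are at most $(n+1)\nu$ of them, where $\nu=\#\{k:\sigma_k\le H\}$. They split into at most $1+(n+1)\nu/n^2$ sets of size at most $n^2$. Finally, $E'\nu=U(H)\le C\sqrt n$. ∎

## 5. An a priori bound

Put $\Delta=n^{3/5}$.

**Lemma 6.** *With probability tending to one, $|K(t)-Nt|\le\Delta$ on $[0,H]$. Also $\|\kappa-\beta\ell\|\le o_P(1)\,\ell(T)$.*

*Proof.* We have $K(H)\le nT+O_P(\sqrt n)$. So with probability tending to one, $Z$ equals the process $Z^\dagger$ obtained by keeping only $j\le(T+1)n$ in (7).

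Each summand is bounded by $U(H)\le C\sqrt n$. For $x\ge0$,
$$U(x-s)=x-s\wedge x+u(x-s).\tag{10}$$
By (6), each $S_j$-summand has conditional variance at most $C$, and each $R_i$-summand at most $Cm$. The total is at most $Cn$. Thus (9) gives $\|Z^\dagger\|_*\le C\sqrt n\log n$.

Since $U*V\ge0$, Lemma 4 gives
$$0\le\Lambda\le\Phi(\xi-U*V)\le O_P(\sqrt n)+Z^\sharp.$$
By Lemmas 3 and 5,
$$\max_{\mathcal G}(\Lambda+|Z|)=O_P(\sqrt n\log n),\qquad \ell(T)=O_P(\log n).$$
Then (5) gives $\|V\|=O_P(r\log n)$, so $\|U*V\|\le Cm\|V\|=O_P(\sqrt n\log n)$. Since $Q=\xi+\Lambda$ and $I\le\Lambda$,
$$\max_{\mathcal G}(Q+I)=O_P(\sqrt n\log n).$$
By (8), $\|Q\|$ obeys the same bound. This proves the first claim.

Under longest-idle routing, a server that is idle at a grid time $t$ stops being idle within the next $I(t)$ arrivals. Fix $\epsilon>0$. Every subinterval of $[0,H]$ of length $\epsilon m$ contains at least $\epsilon n-2\|A\|$ arrivals, and this exceeds $\max_{\mathcal G}I$ with probability tending to one. So the largest idle age, in scaled time, is $o_P(1)$. The second claim now follows from (A2) and (5). ∎

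## 6. The service noise

The next lemma takes the place of any smoothness or nonlattice assumption on $G$. Its proof is a quantitative version of the classical exchangeability proof of the Choquet–Deny theorem.

**Lemma 7.** *If $ES^2<\infty$, then $\operatorname{Var}u(x-S)\le C(1+x)^{-1/2}$ for $x\ge0$.*

*Proof.* Since $u$ is bounded, we may take $x\ge1$. Let $k=\lceil\sqrt x\rceil$, and in this proof write $\sigma_i=S_1+\dots+S_i$. Iterating $u=p+G*u$ gives
$$u(x-S_1)=E[u(x-\sigma_k)\mid S_1]+\rho,\qquad\rho=\sum_{i=1}^{k-1}E[p(x-\sigma_i)\mid S_1].$$
After centering, the variables $E[u(x-\sigma_k)\mid S_i]$, $i\le k$, are projections of $u(x-\sigma_k)$ onto orthogonal subspaces, and they have equal norms. By Bessel's inequality each has variance at most $C/k$.

Next, $0\le\rho\le\sup u$, $p\le1$, and $p(y)=E(S-y)^+\le ES^2/y$ for $y>0$. Hence
$$E\rho^2\le CE\rho\le Ck\big[p(x/2)+P(\sigma_k>x/2)\big]\le Ck\big(x^{-1}+k^2x^{-2}\big)\le Cx^{-1/2}.\qquad∎$$

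Let $\tau_j'$ be the point of $[(j-\Delta)/N,(j+\Delta)/N]$ nearest to $\tau_j$. These times are nonnegative and nondecreasing in $j$, and $\tau_j'$ is still known before $S_j$ is revealed. Define $K'$, $M'$, $Z'$ using $\tau'_j$ in place of $\tau_j$.

If $|K(t)-Nt|\le\Delta$, then $\tau_j'\le t$ is equivalent to $\tau_j\le t$. So Lemma 6 gives
$$P(Z'=Z\text{ on }[0,H])\to1.\tag{11}$$

We always have $|K'(t)-Nt|\le2\Delta$. Let $\phi$ be right-continuous with finite total variation $\mathrm{TV}(\phi)$ on $(-\infty,H]$. Writing $\sum_j\phi(t-\tau_j')=\int_{[0,t]}K'(t-x)\,d\phi(x)$ gives
$$\sum_j\phi(t-\tau'_j)\le N\int_0^t\phi(x)\,dx+2\Delta\,\mathrm{TV}(\phi),\qquad t\le H.\tag{12}$$

**Lemma 8.** *Let $0\le t-\delta<t\le H$. The martingale differences of $Z'(t)-Z'(t-\delta)$ are bounded by $C(1+\delta)$. Their conditional variances sum to at most $C(N\delta+n^{9/10})$.*

*Proof.* The first assertion follows from (6).

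*Initial customers.* The variable $U(t-R)-U(t-\delta-R)$ lies in $[0,\delta+C]$ and has mean $\delta$. So its variance is at most $C\delta$ when $\delta\le1$. When $\delta>1$, (10) bounds its variance by $2\delta E(R\wedge H)+C\le C\delta$. The total contribution is at most $CN\delta$.

*Later customers.* Put
$$g(x,s)=s\wedge x^+-s\wedge(x-\delta)^+,\qquad d(x)=u(x)-u(x-\delta),\qquad\psi(x)=\operatorname{Var}d(x-S).$$
By (10), the $j$th conditional variance is at most $2Eg(x,S)^2+2\psi(x)$, evaluated at $x=t-\tau'_j$.

On $[0,H]$, the function $g(\cdot,s)$ is nonnegative and unimodal. It is bounded by $s\wedge H$, and its integral is at most $\delta(s\wedge H)$. By (12),
$$\sum_jg(t-\tau_j',s)^2\le(s\wedge H)^2(N\delta+4\Delta).$$
Integrating against $G(ds)$ gives at most $C(N\delta+\Delta)$.

It remains to bound $\sum_j\psi(t-\tau'_j)$. Suppose first that $m>n^{1/5}$. Then we are in regime (ii) or (iii). Lemma 7 and (12) bound the sum by
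$$C(N\sqrt m+\Delta)=C(n/\sqrt m+\Delta)\le Cn^{9/10}.$$

Suppose instead that $m\le n^{1/5}$. We have $d=q+G*d$, where $q(x)=p(x)-p(x-\delta)$ and $\int|q|\le2\delta$. Thus
$$\psi=G*(d^2)-(d-q)^2\le G*(d^2)-d^2+2|d||q|.$$
Since $\int_0^tG*(d^2)\le\int_0^td^2$ and $|d|\le C$, we get $\int_0^t\psi\le C\delta$. Also $u$ is bounded and $\mathrm{TV}(u)\le U(H)+H\le Cm$, so $\mathrm{TV}(\psi)\le Cm$. By (12), the sum is at most $C(N\delta+m\Delta)\le C(N\delta+n^{4/5})$. ∎

Put $\hat S(t)=n^{-1/2}\sum_{j\le nt}(S_j-1)$.

**Proposition 9.** *There are continuous processes $Z^\circ$ with $Z^\circ(0)=0$ such that $\hat Z^\circ$ is C-tight and $\|Z'-Z^\circ\|_*=o(\sqrt n)$. Moreover:*

*(a) In regimes (ii) and (iii), $\hat Z^\circ=-\hat S+o_P(1)$.*

*(b) In regime (i), $\hat Z^\circ-G*\hat Z^\circ\Rightarrow\Gamma$, jointly with the data in (A4), and $\Gamma$ is independent of their limit.*

*Proof.* Consider $k$ increments of $\hat Z'$ over deterministic intervals of length at most $h$, where $h\ge Tn^{-1/10}$. By Lemma 8, (9) and $m\le C\sqrt n$, the expected maximum of their absolute values is at most
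$$C\big(\sqrt{h\log2k}+h\log2k\big).\tag{13}$$

Let $l_n=\lfloor\frac1{10}\log_2n\rfloor$. For $l\le l_n$, let $Z_l$ be the polygonal interpolation of $\hat Z'$ with mesh $T2^{-l}$, and let $D_l$ be its largest absolute increment over a cell. By (13), $ED_l\le C2^{-l/3}$. Also
$$\|Z_{l+1}-Z_l\|\le D_{l+1},\qquad w(Z_l,T2^{-l})\le D_l.$$

Set $\hat Z^\circ=Z_{l_n}$. Then $Ew(\hat Z^\circ,T2^{-l})\le C2^{-l/3}$ for all $l\le l_n$, which proves C-tightness. Now compare any $n^2$ given times with the nearest nodes of $Z_{l_n}$. By (13),
$$n^{-1/2}\|Z'-Z^\circ\|_*\le ED_{l_n}+Cn^{-1/20}\log n\to0.$$

(a) Fix $t\le T$. By (10), the first sum in $Z'(mt)$ has variance at most $N(2E(R\wedge H)^2+C)$. Since $ER<\infty$, dominated convergence gives $E(R\wedge H)^2=o(H)$. So this variance is $o(n)$.

For $x\ge0$, the variable $f(x,S)+S-1$ is the centered version of $(S-x)^++u(x-S)$. By Lemma 7, its variance is at most
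$$\phi(x)=2E\big((S-x)^+\big)^2+C(1+x)^{-1/2}.$$
This function is bounded and decreases to $0$. By (12), $\sum_j\phi(mt-\tau_j')\le N\int_0^H\phi+C\Delta=o(n)$. Thus
$$Z'(mt)=-\sum_j1\{\tau'_j\le mt\}(S_j-1)+o_P(\sqrt n).$$
Replacing the predictable indicators by $1\{j\le nt\}$ causes an error with second moment $O(\Delta)$. So $\hat Z^\circ(t)+\hat S(t)\to0$ in probability. Both processes are C-tight, the second by Donsker's theorem, so the convergence is uniform.

(b) Here $m=1$ and $Z'-G*Z'=M'$. For each $t$, it follows that $(Z^\circ-G*Z^\circ)(t)=M'(t)+o_P(\sqrt n)$.

In $M'(t)$, replace $B(0)$ by $N$ and $\tau_j'$ by $j/N$. The error is a martingale sum with total conditional variance at most
$$J_0+\sum_j|G(t-\tau_j')-G(t-j/N)|\le J_0+\int_{[0,t]}\big|K'(t-x)-\lfloor N(t-x)\rfloor\big|\,dG(x)\le J_0+3\Delta.$$
The error is therefore $o_P(\sqrt n)$.

What remains is a sum of independent bounded centered variables, independent of the data in (A4). Its covariance divided by $n$ converges, by Riemann sums, to that of $\Gamma$. The Lindeberg theorem gives convergence of the finite-dimensional distributions. C-tightness follows from $w(G*\hat Z^\circ,h)\le w(\hat Z^\circ,h)$. ∎

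## 7. Proof of Theorem 1

### 7.1 Replacing the noise

Keep the actual vacation process $V$, and define
$$\xi^\circ=Q(0)+A-J_0u-Z^\circ+U*V,\qquad\Lambda^\circ=\Phi\xi^\circ,$$
$$X^\circ=\xi^\circ+G*\Lambda^\circ-V,\qquad\ell^\circ(t)=n^{-1/2}\,G_e*\Lambda^\circ(mt).$$
On the event in (11), Lemma 4(a) gives $|\Lambda-\Lambda^\circ|\le(Z'-Z^\circ)^\sharp$. By Lemmas 3 and 5 and Proposition 9,
$$\max_{t:\,mt\in\mathcal G}\big(|\hat X(t)-\hat X^\circ(t)|+|\ell(t)-\ell^\circ(t)|\big)=o_P(1).\tag{14}$$
The monotonicity of $\ell$, together with (8) and the C-tightness of $\hat A$, extends this beyond the grid:
$$\begin{aligned}&\text{if }\ell^\circ\text{ is C-tight, then }\ell=\ell^\circ+o_P(1);\\&\text{if }\hat X^\circ\text{ is C-tight, then }\hat X=\hat X^\circ+o_P(1).\end{aligned}\tag{15}$$

Since $\Phi$ is order-reversing, $\|\Lambda^\circ\|\le\|\xi^\circ-U*V\|=O_P(\sqrt n)$. Hence $\ell(T)=O_P(1)$ by (14). From (5) and Lemma 6 we obtain
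$$V_B(T)=O_P(r),\qquad\mathrm{TV}(V)=O_P(r),\qquad\kappa=\beta\ell+o_P(1).\tag{16}$$

**Lemma 10.** *If $r\to\infty$ and $\ell$ is C-tight, then $\tilde V=\tilde V_0+\beta(\ell-F*\ell)+o_P(1)$, and $\tilde V$ is C-tight.*

*Proof.* By (16) and the law of large numbers for $\Pi$, we have $V_B/r=\beta\ell+o_P(1)$. Let $\theta^n_k$ be the scaled start time of the $k$th vacation, and put $V_E(t)=\sum_k1\{\theta_k^n+\eta_k^n\le t\}$.

The time $\theta_k^n$ is determined by $\eta^n_1,\dots,\eta^n_{k-1}$ and the other primitives. For fixed $t$, therefore, $V_E(t)-F^n*V_B(t)$ is a sum of martingale differences bounded by $1$. Only the first $V_B(T)=O_P(r)$ terms can be nonzero. Truncating the sum at a large multiple of $r$ shows that it is $O_P(\sqrt r)$.

Since $\ell$ is C-tight with $\ell(0)=0$, and $F^n\Rightarrow F$, we have $F^n*\ell(t)-F*\ell(t)\to0$ in probability. Thus $V_E(t)/r-\beta F*\ell(t)\to0$ in probability for each $t$. This convergence is uniform, because $V_E$ is monotone and $w(F*\ell,h)\le w(\ell,h)$. Finally, $\tilde V=\tilde V_0+(V_B-V_E)/r$. ∎

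### 7.2 Regime (i)

Here $\ell^\circ$ is the integral of $(\Lambda^\circ-G*\Lambda^\circ)/\sqrt n=O_P(1)$, so it is C-tight. By (15) and Lemma 10, $\ell$ and $\tilde V$ are C-tight.

Put $Y=X^\circ+V=\xi^\circ+G*\Lambda^\circ$. The equation defining $\Lambda^\circ$ gives $Y^+=\xi^\circ+\Lambda^\circ$. Hence $Y-G*Y^+=\xi^\circ-G*\xi^\circ$. After scaling, this reads
$$\hat Y=z+G*\big(\hat Y^+-z(0)^+\big),\tag{17}$$
where
$$z=\hat Q(0)-n^{-1/2}J_0\bar G_e+(\hat A-G*\hat A)-(\hat Z^\circ-G*\hat Z^\circ)+\tilde V.$$
Here we used $z(0)=\hat Q(0)-\hat I(0)$, so that $z(0)^+=\hat Q(0)$. The process $z$ is C-tight.

By the weighted-norm contraction used in Lemma 4, the solution of (17) is a Lipschitz function of $z$ in the uniform norm. If $z$ is continuous, the Picard iterates started from $z$ are continuous and equal $z(0)$ at time $0$, so the solution is continuous. Therefore $\hat Y$ and $\hat X^\circ$ are C-tight. By (15), $\hat X=\hat X^\circ+o_P(1)$.

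We have exactly $\ell(t)=\int_0^t(\hat X+\tilde V)^-ds$ and $n^{-1/2}J_0=\hat Q(0)-\hat X(0)$. By (17), Proposition 9(b) and Lemma 10, every joint subsequential limit solves (1).

In the norm $\sup_{t\le T}e^{-\lambda t}(|\mathsf X(t)|+|\mathsf V(t)|)$, the right side of (1) has Lipschitz constant at most $Ee^{-\lambda S}+\beta/\lambda$. This is less than $1$ for large $\lambda$. So (1) has a unique solution, which is a measurable function of the inputs. This proves (i).

### 7.3 The customer equation in regimes (ii) and (iii)

Now $r=o(\sqrt n)$. Since $\mathsf X_0\ge0$, we have $J_0=o_P(\sqrt n)$ and $\hat Q(0)=\hat X(0)+o_P(1)$. By (16),
$$\Big|U*V(t)-\int_0^tV\Big|=\Big|\int_{[0,t]}u(t-s)\,dV(s)\Big|\le C\,\mathrm{TV}(V)=o_P(\sqrt n).$$
Using $mr=\sqrt n$ and Proposition 9(a), we get $\hat\xi^\circ=y+o_P(1)$, where
$$y(t)=\hat Q(0)+\hat A(t)+\hat S(t)+\int_0^t\tilde V(s)\,ds.$$
By (16), $y$ is C-tight. Also $y(0)\ge0$.

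Apply Lemma 4(a), and then Lemma 4(b) to $\sqrt n\,y(\cdot/m)$ with $a=\sqrt m$. This gives $\hat\Lambda^\circ=\Psi y+o_P(1)$.

The process $\Psi y$ is C-tight and vanishes at $0$. In scaled time, convolution with $G$ or $G_e$ averages over the shifts $S/m$ or $R/m$, which tend to $0$. It therefore changes $\Psi y$ by $o_P(1)$. Since $V/\sqrt n=o_P(1)$, (15) gives
$$\hat X=y+\Psi y+o_P(1),\qquad\ell=\Psi y+o_P(1).\tag{18}$$
This holds for every $T$. Moreover $\hat S\Rightarrow c_SW$, independently of the other inputs. Thus (2) holds, with $\mathsf L=\lim\ell$, in any joint subsequential limit in which $\int_0^\cdot\tilde V$ converges to $\int_0^\cdot\mathsf V$.

For a locally bounded path $v$, write
$$\mathcal L[v]=\Psi\Big(\mathsf X_0+\mathsf A+c_SW+\int_0^\cdot v\Big).$$
The boundary term in (2) is then $\mathsf L=\mathcal L[\mathsf V]$.

### 7.4 Regime (ii)

By (18) and Lemma 10, $(\hat X,\tilde V,\ell)$ is C-tight, and every subsequential limit solves (2)–(3). In particular, $\mathsf V$ is a fixed point of the map
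$$\mathcal M v=\mathsf V_0+\beta\big(\mathcal L[v]-F*\mathcal L[v]\big).$$
This map satisfies $|\mathcal Mv-\mathcal Mv'|(t)\le2\beta\int_0^t|v-v'|$. Picard iteration gives a unique fixed point, which is a measurable function of the inputs. This proves (ii).

### 7.5 Regime (iii)

*Solving the limit system.* Define recursively
$$\mathsf V^{(k)}=\mathsf V_0+\sum_{i<k}1_{[\theta_i,\theta_i+\eta_i)},\qquad\mathsf L^{(k)}=\mathcal L[\mathsf V^{(k)}],\qquad\theta_k=\inf\{t:\beta\mathsf L^{(k)}(t)\ge e_k\}.$$
We have $\mathsf L^{(k+1)}=\mathsf L^{(k)}$ up to time $\theta_k$, and $\mathsf L^{(k)}\le\mathsf L^{(1)}$. Hence $\theta_k\uparrow\infty$, and the recursion defines a solution of (2) and (4). By induction on $k$, every solution agrees with it up to time $\theta_k$. This proves existence and uniqueness.

The pair $(\mathsf V^{(k)},\mathsf L^{(k)})$ does not involve $e_k,e_{k+1},\dots$. Given $e_1,\dots,e_{k-1}$ and all inputs other than the Poisson points, $e_k$ has a continuous law. So almost surely $e_k$ avoids the following countably many values:

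1. the values of $\beta\mathsf L^{(k)}$ on its intervals of constancy, and its supremum;
2. the values $\beta\mathsf L^{(k)}(s)$ and $\beta\mathsf L^{(k)}(s-\eta_k)$, where $s$ is a jump time of $\mathsf V^{(k)}$.

*Convergence.* Take $e_k$ to be the jump times of $\Pi$, and view the vacation start times $\theta_k^n$ as elements of $[0,\infty]$. The collection consisting of $\hat X$, $\ell$, $\kappa$, $\hat S$, the data in (A4), and $(e_k,\eta_k^n,\theta_k^n)_{k\ge1}$ is tight. Along any convergent subsequence, use a Skorokhod representation, and let $\vartheta_k=\lim\theta_k^n$.

By (16), $r\kappa\to\beta\mathsf L$ locally uniformly. Thus $\beta\mathsf L(\vartheta_k)=e_k$ if $\vartheta_k<\infty$, and $\beta\mathsf L\le e_k$ everywhere otherwise. In particular, $\vartheta_k>0$ and $\vartheta_k\to\infty$. It follows that
$$\tilde V=\tilde V_0+r^{-1}\sum_k1_{[\theta^n_k,\theta^n_k+\eta^n_k)}\ \longrightarrow\ \mathsf V:=\mathsf V_0+\sum_k1_{[\vartheta_k,\vartheta_k+\eta_k)}\tag{19}$$
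almost everywhere, and boundedly on compact intervals. By (18), equation (2) holds and $\mathsf L=\mathcal L[\mathsf V]$.

We show by induction that $\vartheta_k=\theta_k$. If this holds for smaller indices, then $\mathsf L=\mathsf L^{(k)}$ up to time $\vartheta_k$.

- If $\vartheta_k<\infty$, it solves $\beta\mathsf L^{(k)}(t)=e_k$. By item 1 this solution is unique, so $\vartheta_k=\theta_k$.
- If $\vartheta_k=\infty$, then $\sup\beta\mathsf L^{(k)}\le e_k$. By item 1 the inequality is strict, so $\theta_k=\infty$.

Hence (4) holds.

Finally, each summand in (19) converges in $J_1$, and only finitely many contribute on a compact interval. By item 2, the limiting summands have no common jump times. So the sum converges in $J_1$. Since $\mathsf X$ is continuous, $(\hat X,\tilde V)$ converges in $D([0,\infty),\mathbb R^2)$. This proves (iii) and completes the proof of Theorem 1. ∎
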